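\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\bn}{{\bf n}}
\newcommand{\sW}{{\sf W}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sU}{{\sf U}}
\newcommand{\sV}{{\sf V}}

\begin{document}
\title{Uniqueness and unstable modes of the classical glueballs\\
in non-Abelian Born--Infeld theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static, spherically symmetric magnetic glueballs of $SU(2)$ Born--Infeld
theory with the ordinary trace are classified completely. For every $n\ge1$
there is exactly one glueball with $n$ nodes, up to sign, and the radial
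equation has no other non-constant solution on the half-line. The masses
increase strictly with $n$ and tend to that of the Abelian monopole. Among all
perturbations on $\mathbb R^3$, with no symmetry assumed, the $n$-th glueball
has exactly $2n$ unstable modes. All of them are spherically symmetric, and the
only zero modes are translations and gauge transformations. The proofs use no
numerical input.
\end{abstract}
\maketitle

\section{Introduction}

Pure Yang--Mills theory in four dimensions has no length scale, and for this
reason it has no static lumps \cite{nogo}. They appear once a scale is supplied,
by a Higgs field as in the electroweak sphaleron \cite{Ma}, or by gravity as in
the Bartnik--McKinnon (BK) solitons \cite{BK}. The existence of BK solitons with
any number $n$ of nodes is a theorem \cite{SW,BFM}. Volkov, Brodbeck,
Lavrelashvili and Straumann proved that they have exactly $n$ spherical unstable
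modes of odd parity, and recorded the conjecture that there are also $n$ of even
parity \cite{VBLS}. Non-spherical perturbations of odd parity were studied in
\cite{odd}.

Gal'tsov and Kerner \cite{GK} discovered that the Born--Infeld non-linearity
alone produces a similar sequence of ``glueballs'' in flat space (see also
\cite{KBG}). They gave a qualitative shooting argument for existence, computed
six solutions, and conjectured that the odd-$n$ solutions have $n$ negative modes
of odd parity. Later work, largely numerical, treated the symmetrized trace
\cite{DG1} and the coupling to gravity \cite{grav} and to a Higgs field
\cite{DG2}. To our knowledge the literature leaves open whether the node number
determines the glueball, and how many instabilities it has. Here both questions
are answered for every $n$.

With the gauge coupling and the critical field set to one, the action of
\cite{GK} is
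\be\label{S}
S=\frac1{4\pi}\int(1-\cR)\,d^4x,\qquad
\cR=\sqrt{1+\tfrac12F^a_{\mu\nu}F_a^{\mu\nu}
-\tfrac1{16}\big(F^a_{\mu\nu}\tilde F_a^{\mu\nu}\big)^2}.
\ee
A static magnetic field has mass $M[A]=(4\pi)^{-1}\int(\cR-1)\,d^3x$. For
$A^a_i=\epsilon_{aik}x^k(1-w(r))/r^2$ this becomes
\be\label{M}
M=\int_0^\infty(\cR-1)r^2dr,\qquad
\cR=\sqrt{1+\frac{2w'^2}{r^2}+\frac{(1-w^2)^2}{r^4}},
\ee
and the field equations reduce to
\be\label{eq}
\Big(\frac{w'}{\cR}\Big)'=\frac{w(w^2-1)}{r^2\cR}.
\ee
The constants $w=\pm1$ are vacua. The constant $w=0$ is the Abelian monopole,
of mass $M_\infty=\int_0^\infty(\sqrt{r^4+1}-r^2)\,dr$. We call a $C^2$ solution
on $0<r<\infty$ {\em global}, and impose no condition on it at either end.

\medskip
{\bf Theorem 1.} {\em For each $n\ge1$, Eq.~(\ref{eq}) has exactly one global
solution $w_n$ that has $n$ zeros and is positive near $r=0$. Every global
solution is $0$, $\pm1$ or $\pm w_n$. The function $w_n=1-b_nr^2+\dots$ is
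analytic in $r^2$ at the origin and tends to $(-1)^n$ at infinity. Moreover,}
\[
\tfrac12<b_1<b_2<\dots\to\infty,\qquad M_1<M_2<\dots\to M_\infty .
\]

{\bf Theorem 2.} {\em The second variation of $M[A]$ at $w_n$, on all smooth
compactly supported perturbations on $\mathbb R^3$, has Morse index exactly $2n$.
The spherical sectors of even and of odd parity each contribute $n$, and all
sectors with angular momentum $\ell\ge1$ are non-negative. Every smooth
square-integrable solution of the linearized static equations is the sum of an
infinitesimal translation and an infinitesimal gauge transformation.}
\medskip

Proving uniqueness by counting the zeros of the derivative with respect to the
shooting parameter is a classical strategy \cite{CK}. Tang \cite{Ta} carried it
out for all nodal states of $\Delta u-u+|u|^{p-1}u=0$. The main new step here is
an explicit invariant cone for the linearization of (\ref{eq}). We first describe
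the global solutions and construct this cone. We then deduce Theorem 1, and
finally turn to general perturbations.

Let a dot denote the derivative with respect to $\tau=\ln r$, and put $u=\dot w$,
$v=1-w^2$, $f=r\cR$. Eq.~(\ref{eq}) reads $(u/f)^{\displaystyle\cdot}=-wv/f$.
Differentiating $r^4\cR^2=r^4+2u^2+v^2$ brings it to the form
\be\label{res}
\dot u=\gamma u-wv,\qquad
\gamma=\frac{\dot f}{f}=1-2\,\frac{u^2+2uwv+v^2}{r^4+v^2}.
\ee
(The factor 2 is missing from the corresponding formula in the preprint of
\cite{GK}.) In the strip $|w|<1$ we introduce
\[
y=\frac uv,\qquad s=\frac{v^2}{r^4+v^2},\qquad t=1-s,\qquad
P=1+2wy+y^2=(w+y)^2+v .
\]
Then $\gamma=1-2sP$, and (\ref{res}) becomes a polynomial autonomous system:
\be\label{sys}
\dot w=vy,\qquad \dot y=w(2y^2-1)+y-2syP,\qquad \dot s=-4st(1+wy).
\ee
The radius is recovered from $r^2=v\sqrt{t/s}$. The system is invariant under
$(w,y)\to(-w,-y)$. We shall need the functions
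\[
C=(1+2sy^2)^{-1/2},\quad I=t(1+2sy^2),\quad
h=\frac{r^2}{\sqrt I}=\frac{Cv}{\sqrt s}=\frac{r^4+v^2}{r^2\cR},\quad
\cE=\frac{u^2}2+\frac{1-v^2}4 .
\]
From (\ref{sys}) one obtains
\be\label{ids}
\frac{\dot C}C=2sy(y+w),\qquad \frac{\dot I}I=4s(1-y^2),\qquad
\frac{\dot h}h=2t+2sy^2,\qquad \dot\cE=\gamma u^2,
\ee
\be\label{edge}
\dot y\big|_{y=\pm1}=\pm(1\pm w)(1-4s).
\ee
Note that $I<1$ is equivalent to $2ty^2<1$. All derivatives along a bounded orbit
are bounded. Hence if $y$ (or $u$) is square-integrable on a half-line of such an
orbit, it tends to zero there together with its derivative.

We begin with the solutions that are regular at the origin, using the local
method of \cite{BFM}. Near $(w,y)=(1,-1)$ write $y=-1+vz$ and take $v$ as the
independent variable. Then
\[
\frac{ds}{dv}=st\,g_1,\qquad
v\frac{dz}{dv}=-\frac52z+\frac{4s-1}4+v\,g_2,
\]
where $g_1,g_2$ are analytic in $(v,z,s)$ near $v=0$. Solutions that are bounded
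as $v\to0$ satisfy
\[
s=s_0+\int_0^vst\,g_1\,d\bar v,\qquad
z=v^{-5/2}\int_0^v\bar v^{3/2}\Big(\frac{4s-1}4+\bar vg_2\Big)d\bar v .
\]
After inserting the first equation into the second, this is a contraction for
small $|v|$. So each $s_0$ gives exactly one bounded solution. It is analytic in
$(v,s_0)$, and $z(0)=(4s_0-1)/10$. The values $s_0=0,1$ give $s\equiv0,1$. The
values $0<s_0<1$ give the {\em regular solutions}
\be\label{reg}
w(r;b)=1-br^2+O(r^4),\qquad s_0=\frac{4b^2}{1+4b^2},\qquad b>0,
\ee
which are analytic in $(r^2,b)$. Along them $1+wy=\frac25(1+s_0)v+O(v^2)$, so $s$
decreases initially.

Now let $w$ be any non-constant global solution. The quantity
$\varpi=u/f=w'/\cR$ obeys $|\varpi|<r/\sqrt2$. Suppose that $w(r_0)>1$. If
$u(r_0)<0$, then $\varpi\le\varpi(r_0)<0$ on $(0,r_0)$, which contradicts this
bound. If $u(r_0)\ge0$, then $u>0$ for $r>r_0$, and
$u\,(\ln\varpi)^{\displaystyle\cdot}=w(w^2-1)$. For $\tau>\tau_1>\ln r_0$ the
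Cauchy--Schwarz inequality gives
\[
(\tau-\tau_1)^2\le\ln\frac{\varpi(\tau)}{\varpi(\tau_1)}
\int_{w(\tau_1)}^\infty\frac{dw}{w(w^2-1)}=O(\tau),
\]
again a contradiction. Thus $|w|\le1$. Equality at a point would force $u=0$
there and make $w$ constant, so $|w|<1$.

The angle $\Theta=\arctan(\sqrt{2s}\,y)$ satisfies
$\dot\Theta=-\sqrt{2s}\,w-\tan\Theta$. If $|\tan\Theta|$ ever exceeded $\sqrt2$,
then $|\Theta|$ would reach $\pi/2$ in finite backward time. Hence $sy^2\le1$ and
$C\ge1/\sqrt3$. The increasing function $h$ has a limit $h_0\ge0$ as $r\to0$.
If $h_0>0$, then $v$ stays away from zero, $s\to1$ and
$\int_{-\infty}y^2d\tau<\infty$. It follows that $y,\dot y,w\to0$ and
$\gamma\to-1$. The non-negative function $\cE$ is then non-increasing near
$\tau=-\infty$ and has limit zero there. It vanishes, so $w\equiv0$, which was
excluded.

Therefore $h_0=0$ and $v\to0$, and we may assume $w\to1$. Since $\varpi\to0$ and
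$\dot\varpi<0$, we have $y<0$ near the origin. Where $w>9/10$ and $y\le-2$,
Eq.~(\ref{sys}) gives $\dot y\ge y^2$, which leads to blow-up in finite backward
time. So $-2<y<0$ near the origin. Write the equation for $y$ as
\[
\dot y=-(1+y)(1-2ty+2sy^2)+(1-w)\big[1+(4s-2)y^2\big].
\]
Here $1-2ty+2sy^2\ge1$, the square bracket is at most 9 in modulus, and $1-w$
increases. Integration from $-\infty$ gives $|1+y|\le9(1-w)$, so $z$ is bounded.
We have shown:

\smallskip\noindent
(i) {\em Up to sign, every non-constant global solution is one of the regular
solutions (\ref{reg}), and it satisfies $|w|<1$.}
\smallskip

To decide which regular solutions are global, consider the set
\[
\cX=\{|y|>1,\ s<\tfrac14,\ I<\tfrac98\}.
\]
An orbit cannot leave $\cX$ while $|w|<1$. Indeed, $I$ decreases in $\cX$, the
part $s=1/4$ of the boundary has $I\ge9/8$, and (\ref{edge}) excludes the part
$|y|=1$. If such an orbit were global, say with $y>1$, we would have $w\to1$,
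$s\le r^{-4}\to0$ and $\limsup2sP\le1/8$. Eventually
$\dot y=\gamma y+w(2y^2-1)\ge y^2/2$, and $y$ would blow up. So no global orbit
meets $\cX$.

By (\ref{edge}) and analyticity, $y+1$ has a fixed non-zero sign for small $r>0$
along a regular solution. If $y<-1$ there, then $s_0\le1/4$. Since
$I\to(1-s_0)(1+2s_0)\le9/8$ at the origin, the orbit starts in $\cX$. Otherwise it
starts with $|y|<1$, and it can be continued in the strip as long as this
inequality holds. At a first contact with $|y|=1$, Eq.~(\ref{edge}) gives
$s\le1/4$. Equality is impossible, for $|y|$ would then have a strict local
minimum, because $\dot s<0$. So the orbit crosses into $\cX$. Consequently a
regular solution is global exactly when $|y|<1$ throughout.

Along such a solution $s\to0$, and $I$ increases to 1. Hence $I<1$ everywhere,
and at the origin this gives $s_0>1/2$, that is, $b>1/2$. Next, $\gamma\to1$, so
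the bounded positive function $\cE$ eventually increases and
$\int^\infty u^2d\tau<\infty$. Thus $u,\dot u,wv\to0$. Since $\cE\not\to0$, we get
$w\to\pm1$. If $w\to1$, then $\dot y=(2y-1)(y+1)+o(1)$ and $\limsup y^2\le1/2$,
which forces $y\to1/2$.

The point $(w,y)$ crosses the coordinate axes transversally and clockwise. It
starts in the quadrant $w>0>y$ and ends in a quadrant with $wy>0$. So $w$ has
$n\ge1$ zeros and $y$ has $n-1$. We call these global solutions glueballs. For
$b>1/2$ every regular solution starts in
\[
\Omega=\{|w|<1,\ |y|<1,\ 0<s<1,\ I<1\}.
\]
It cannot leave through $|y|=1$, where $I\le1$ means $s\ge1/2$. Therefore:

\smallskip\noindent
(ii) {\em There is no glueball with $b\le1/2$. For $b>1/2$ there are two cases.
Either the orbit stays in $\Omega$, is a glueball, and tends to
$(\pm1,\pm\frac12,0)$. Or it leaves $\Omega$ at a finite radius $r_*(b)$,
transversally through $I=1$ with $0<|y|<1$, and is not global.}
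\smallskip

We come to the main step, the study of $\xi_b=\partial_bw$. The coefficient of
$\dot\xi_b$ in the linearization of (\ref{res}) is
$\gamma+u\,\partial_u\gamma=\gamma-2\dot C/C$. Hence $\chi=C\xi_b$ satisfies an
equation of the form
\be\label{lin}
\cL\chi\equiv\ddot\chi-\gamma\dot\chi+(v-\Delta)\chi=0 .
\ee
Two functions satisfy it up to a simple source:
\be\label{two}
\cL w=-\Delta w,\qquad \cL\chi_0=m\chi_0,\qquad\text{where}\quad
\chi_0=Cu,\quad m=8stP>0 .
\ee
The first relation is (\ref{res}). The second follows by differentiating
(\ref{res}), since $m$ is the partial derivative of $\gamma$ in $\tau$ at fixed
$w,u$. It also determines $\Delta$. With $g=1-2s(1+wy)$ one has
$\dot\chi_0=g\chi_0-Cvw$, and a second differentiation gives
$\Delta+m=\dot g+2s(y+w)(gy-2w)+2w^2$. By (\ref{sys}) this is
\be\label{Delta}
\Delta=2w^2-2s\big[(w+y)^2+(3-2s)vy^2\big].
\ee

Introduce the Wronskians
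\[
W=\frac{u\chi-w\dot\chi}f,\qquad Z=\frac{\chi\dot\chi_0-\chi_0\dot\chi}f,
\qquad\text{so that}\qquad
\dot W=-\frac{\Delta w\chi}f,\qquad \dot Z=\frac{m\chi_0\chi}f .
\]
They determine $\chi$, because
\be\label{chi}
\chi_0W-wZ=\frac{CvN}f\,\chi,\qquad
N=\frac{u\chi_0-w\dot\chi_0}{Cv}=w^2+y^2+(s-t)wy(1+wy),
\ee
and $N>0$ in $\Omega$ away from the axis $w=y=0$, which our orbits avoid. Now put
\[
\kappa=\frac s{4t},\qquad \mu=\frac\kappa{Cv},\qquad
\lambda=-\frac{\dot\mu}\mu=4+2wy+2sy(y+w),\qquad G=W-\mu Z .
\]
Eliminating $\chi$ with (\ref{chi}), we obtain
\be\label{coop}
\begin{aligned}
CvN\,\dot Z&=m\chi_0^2\,G-m\chi_0(w-\kappa y)\,Z,\\
CvN\,\dot G&=Q\,Z-\chi_0(\Delta w+m\kappa y)\,G,
\end{aligned}
\qquad Q=\lambda\kappa N+(w-\kappa y)(\Delta w+m\kappa y).
\ee

The choice of $\kappa$ makes $Q\ge0$ for all $|w|,|y|\le1$ and $0<s<1$. To prove
this, expand and use $s+t=1$ to write
\be\label{Q}
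2tQ=s^3Q_0+s^2t\,Q_1+st^2Q_2+4t^3w^4,
\ee
where
\begin{align*}
Q_0&=2w^2+2wy+y^2+2w^3y+7w^2y^2+3wy^3+w^3y^3+w^2y^4,\\
Q_1&=4w^2+4wy+4y^2-6w^3y+2w^2y^2+10wy^3+y^4+4w^4y^2-4w^3y^3-w^2y^4,\\
Q_2&=2w^2-2wy+2y^2+4w^4-8w^3y-19w^2y^2+wy^3+12w^4y^2-w^3y^3 .
\end{align*}
First,
\[
Q_0=\big(w+y+\tfrac32wy^2\big)^2+w^2(1+wy)^2
+w^2y^2\big(4-w^2+wy-\tfrac54y^2\big)\ge0 .
\]
Second, with $k=w+2y+2wy^2-w^2y$,
\[
Q_1-k^2=w^2(3-4wy+3w^2y^2)+y^2(2w^2+2wy+y^2-5w^2y^2).
\]
For $wy\ge0$ both terms are non-negative. For $wy<0$ their sum is at least
$4|w|^3|y|+y^2(|y|-|w|)^2-w^2y^4$. In this expression the negative term is
dominated by the first term if $|w|\ge|y|/2$, and by the second otherwise. So
$Q_1\ge k^2$.

Third, we show that $Q_2\ge-4w^2|k|$. By symmetry we may take $w\ge0$. For
$y\le0$, use $|y|\ge y^2$ and $2-vy^2\ge1+w^2$:
\begin{align*}
Q_2&=2w^2+2y^2+4w^4+8w^3|y|-19w^2y^2+12w^4y^2+w|y|(2-vy^2)\\
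&\ge y^2\big[(2-11w^2+16w^4)+w(1-3w)^2\big]\ge0 .
\end{align*}
For $y\ge0$,
\begin{align*}
Q_2+4w^2k&=\tfrac12(2w-y)^2+4w^3(1-y)^2+4w^4(1-y)+8w^2y(1-y)\\
&\qquad+y^2\big[\tfrac32-11w^2+4w^3+12w^4+wvy\big]\\
&\ge y^2\big[\tfrac32-11w^2+12w^4+(1-y)(8w^2+4w^3)+y(w+3w^3)\big]\\
&\ge y^2\big[\tfrac32-9w^2+14w^4\big]\ge0 .
\end{align*}
Here we used that $8w^2+4w^3$ and $w+3w^3$ are both at least $2w^2+2w^4$. The two
quadratics in $w^2$ above have negative discriminants, $121-128$ and $81-84$.
Inserting the three bounds into (\ref{Q}) gives
$2tQ\ge t\,(s|k|-2tw^2)^2\ge0$, as claimed.

The off-diagonal coefficients in (\ref{coop}) are thus non-negative, so the
quadrant $Z>0$, $G>0$ is forward invariant. Near the origin $\chi$ and $\chi_0$
are asymptotic to negative multiples of $r^2$, $f$ is asymptotic to a positive
multiple of $r$, and $m=O(r^2)$. Hence $0<Z=O(r^5)$, while $W$ is asymptotic to a
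positive multiple of $r$ and $\mu=O(r^{-2})$. The solution therefore starts in
this quadrant. Since $W=G+\mu Z$, we conclude:

\smallskip\noindent
(iii) {\em For $b>1/2$, both $W$ and $Z$ are positive as long as the orbit is in
$\Omega$, and also at the exit point.}
\smallskip

Apply this to a glueball with $n$ nodes. Where $w\ne0$ we have
$(\chi/w)^{\displaystyle\cdot}=-fW/w^2<0$, and $\chi\ne0$ at the nodes. Before the
first node $\chi/w$ decreases from 0. Between consecutive nodes it decreases from
$+\infty$ to $-\infty$. After the last node it decreases from $+\infty$. Suppose
that it stays positive there. Then $\chi$ is bounded and $\chi\chi_0>0$, so $Z$
increases. As $f\to\infty$ and $\chi_0,\dot\chi_0\to0$, the definition of $Z$
forces $|\dot\chi|\to\infty$. This is incompatible with bounded $\chi$. Hence:

\smallskip\noindent
(iv) {\em On a glueball with $n$ nodes, $\chi$ has exactly $n$ zeros in $r>0$, and
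$\xi_b/w$ is less than a negative constant for large $r$.}
\smallskip

We can now count the glueballs. For $b>1/2$ let $\cN(b)$ be one plus the number of
zeros of $y$ before the orbit leaves $\Omega$. On a glueball $\cN$ is the node
number. By (ii), the values of $b$ that do not give glueballs form an open set,
on which $\cN$ is locally constant. For $b=1/2$, $I$ increases from 1, so $I>1$ at
some small $r_1$ while $-1<y<0$ on $(0,r_1]$. This persists for nearby $b$. Thus
there are no glueballs near $b=1/2$, and $\cN=1$ there.

The limit $b\to\infty$ is the orbit with $s_0=1$, on which $s\equiv1$. It keeps
$|y|<1$ by (\ref{edge}), and $h=Cv\le1$ obeys $\dot h/h=2y^2$. So $y,\dot y,w\to0$
and $h\to1$. The limit point is a focus, with linearization $\dot w=y$,
$\dot y=-w-y$, so $y$ has infinitely many simple zeros. Orbits with $s_0$ close to
1 follow this one for as long as we please, with $I\le3t<1$. Therefore
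$\cN(b)\to\infty$ as $b\to\infty$.

It remains to see what $\cN$ does at a value $\bar b$ that gives a glueball with
$n$ nodes. Reflecting if necessary, assume that this glueball tends to
$(1,\frac12,0)$. This point is a saddle of (\ref{sys}) with eigenvalues $-1,3,-6$.
Its local stable manifold is a smooth graph $y=\Sigma(w,s)$. Its unstable manifold
lies in the line $w=1$, $s=0$, on which $\dot y=(2y-1)(y+1)$. Near the saddle,
$d=y-\Sigma$ satisfies $\dot d=\varrho\,d$ with $\varrho$ smooth. Along the
glueball $\partial_bd$ therefore has a fixed sign or vanishes identically. From
$v\,\partial_by=\dot\xi_b+2wy\xi_b$ and $v\,\partial_bs=-4stw\xi_b$ we find
\[
v\,\partial_bd=\dot\xi_b+\big(1+o(1)\big)\xi_b\qquad(\tau\to\infty).
\]
If $\partial_bd\ge0$, then by (iv) $\dot\xi_b$ eventually exceeds a positive
constant, although $\xi_b$ stays negative. Hence $\partial_bd<0$.

For $b$ slightly below $\bar b$, the orbit thus has $d>0$. It passes the saddle and
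follows the branch of the unstable manifold on which $y$ increases. It leaves
$\Omega$ near $y=1/\sqrt2$, with no new zero of $y$. For $b$ slightly above
$\bar b$ it follows the other branch, crosses $y=0$ once, and leaves $\Omega$ near
$y=-1/\sqrt2$. So:

\smallskip\noindent
(v) {\em Glueball values of $b$ are isolated, and at a glueball with $n$ nodes
$\cN$ jumps from $n$ to $n+1$.}
\smallskip

Thus $\cN$ is a non-decreasing step function that rises from 1 to infinity by unit
jumps. It jumps from $n$ to $n+1$ exactly once, at a point $b_n$, and
$b_n\uparrow\infty$. Together with (i) and (ii), this proves Theorem 1 except for
the statement about the masses.

To compare the masses, define
\[
\cM(b)=\int_0^{r_*(b)}(\cR-1)r^2dr,
\]
with $r_*=\infty$ for glueballs. In $\Omega$ the integrand is at most
$\sqrt{r^4+3}-r^2$, which is integrable. So $M_n=\cM(b_n)$ is finite. Also, $\cM$
is continuous, because $r_*(b)\to\infty$ as $b\to b_n$. For $b_n<b<b_{n+1}$ let
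$w_*(b)=w(r_*(b);b)$. The first variation formula gives
\[
\frac{d\cM}{db}=\frac{2u}f\frac{dw_*}{db}+(h-r^2)\frac{dr_*}{db}.
\]
The last term vanishes, since $I=1$ at the exit point. Let
$\delta=\partial_b-(\xi_b/u)\partial_\tau$ be the variation at fixed $w$.
Differentiating $I(r_*(b);b)=1$ gives $dw_*/db=-u\,\delta I/\dot I$. Furthermore,
\[
\delta s=4st\,\frac\chi{\chi_0},\qquad y\,\delta y=-\frac{fZ}{(Cv)^2},
\]
and at the exit point $2ty^2=1$, $\partial_sI=-s/t$ and $\partial_yI=4sty$. With
(\ref{chi}) these give
\[
\frac{d\cM}{db}=-\frac{2u^2}{f\dot I}\,\delta I
=\frac{8sy^2}{C^2N\dot I}\Big[sCvW+t(N-2swy)Z\Big].
\]
Here $N-2swy=w^2+y^2-wy+(s-t)w^2y^2>0$. By (iii), $d\cM/db>0$, so $M_n<M_{n+1}$.

Since $|w_n|,|\dot w_n|<1$, every subsequence of $w_n$ has a further subsequence
converging in $C^1_{\rm loc}(0,\infty)$ to a global solution. Fix $\epsilon>0$. By
comparison with the orbit $s\equiv1$, for large $n$ the solution $w_n$ reaches
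$h>1-\epsilon$ at a radius $r^2=v\sqrt{t/s}$ that tends to zero. As $h$ increases,
the limit solution has $h\ge1$ everywhere. Every global solution other than
$w\equiv0$ has $h\to0$ at the origin, so the limit is zero. Dominated convergence
gives $M_n\to M_\infty$, and Theorem 1 is proved.

\medskip
We turn to arbitrary perturbations $a=\delta A$ of a glueball. Identify $su(2)$
with $(\mathbb R^3,\times)$ and let $D=d+A\times$. The term of order $a^2$ in
$M[A+a]$ is
\be\label{H}
\cH(a)=\frac1{8\pi}\int\Big[\frac{|Da|^2+2\langle F,a\times a\rangle}{\cR}
-\frac{\langle F,Da\rangle^2}{\cR^3}\Big]d^3x,
\qquad (a\times a)_{ik}=a_i\times a_k .
\ee
Its Morse index is the largest dimension of a subspace on which it is negative
definite. The coefficients are smooth and bounded, so $\cH$ is continuous on
$H^1(\mathbb R^3)$. We may therefore assume that $a$ vanishes near the origin.
Adding a compactly supported gauge mode $D\varepsilon$ does not change $\cH$.

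Let $\bn={\bf x}/r$ and $J=\bn\times$. Let $e_1$, $e_2=Je_1$ be an orthonormal
frame on the unit sphere, with Levi-Civita connection $\nabla$. Any potential can
be written as
\[
A_i=J(\sW_i-e_i)+\sB_i\bn,\qquad A_\tau=J\sU+\sV\bn\qquad(i=1,2),
\]
where $\sW_i,\sB,\sU$ are tangent vectors and $\sV$ is a scalar. The glueball has
$\sW_i=we_i$ and $\sB=\sU=\sV=0$. The connection $-Je_i$ annihilates $\bn$, acts as
$\nabla$ on tangent vectors, and has curvature $-\bn$. Hence
\be\label{F}
\begin{aligned}
F_{\tau i}&=J\big[\dot\sW_i-\nabla_i\sU+\sV J\sW_i-\sB_iJ\sU\big]
+\big[\dot\sB_i-\nabla_i\sV+J\sU\cdot\sW_i\big]\bn,\\
F_{12}&=J\epsilon^{ik}\big[\nabla_i\sW_k+\sB_iJ\sW_k\big]
+\big[\det\sW-1+\epsilon^{ik}\nabla_i\sB_k\big]\bn .
\end{aligned}
\ee
The gauge mode with parameter $\varepsilon=JX+\phi\,\bn$, where $X$ is tangent, is
\be\label{gauge}
\delta\sW_i=\nabla_iX-w\phi Je_i,\quad \sB=\nabla\phi-wJX,\quad
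\sU=\dot X,\quad \sV=\dot\phi .
\ee

Let $Y$ be a real spherical harmonic of degree $\ell$ and put $j=\ell(\ell+1)/2$.
Normalize $Y$ so that the spherical means of $Y^2$, $|\nabla Y|^2$ and
$|\nabla\nabla Y|^2$ are $1$, $2j$ and $2j(2j-1)$. Every perturbation is a sum of
terms of the following two types, which have opposite parity:
\begin{align*}
(+)\quad&\delta\sW_i=\xi Ye_i+\theta\nabla_i\nabla Y,&
\sB&=-\frac\alpha jJ\nabla Y,&\sU&=\frac\nu j\nabla Y,&\sV&=0,\\
(-)\quad&\delta\sW_i=\zeta YJe_i+\tilde\theta\nabla_iJ\nabla Y,&
\sB&=\tilde\alpha\nabla Y,&\sU&=cJ\nabla Y,&\sV&=\sigma Y .
\end{align*}
For $\ell=0$ only $\xi,\zeta,\sigma$ occur. For $\ell=1$ the amplitudes
$\theta,\tilde\theta$ are omitted, since $\nabla_i\nabla Y=-Ye_i$. By invariance
under rotations and inversion, orthogonal harmonics and opposite parities do not
mix in $\cH$. For $\ell\ge2$ we use (\ref{gauge}) to set
$\theta=\tilde\theta=\tilde\alpha=0$. For $\ell=1$ we set
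$\xi=\zeta=\tilde\alpha=0$; the $2\times2$ system to be solved in the $(-)$ sector
has determinant $v>0$. These gauge choices are algebraic, so they preserve compact
support.

Let $\Phi_1,\Phi_2$ be the first and second order terms of
$|F_{\tau1}|^2+|F_{\tau2}|^2+|F_{12}|^2$. Then $\cH=\int q\,d\tau/f$, where $q$ is
the spherical mean of $\Phi_2/2-sC^2\Phi_1^2/(8v^2)$. In the $(+)$ sector put
$K=\dot\xi+\nu$ and $\psi=\alpha+w\xi$. Then (\ref{F}) gives
$\Phi_1=4v(yK-\psi)Y$, while $\Phi_1=0$ in the $(-)$ sector. Using
\[
K^2+2\psi^2-2sC^2(yK-\psi)^2=C^2(K+2sy\psi)^2+2t\psi^2,
\]
we obtain
\begin{align}
q_+&=C^2(K+2sy\psi)^2+2t\psi^2-v\xi^2
+\frac1j\Big[(j-1)\nu^2+(\dot\alpha-w\nu)^2+2u\alpha\nu+(j\xi+w\alpha)^2\Big],
\label{qp}\\
q_-&=(\dot\zeta+w\sigma+jc)^2+j(j-1)c^2+j(\sigma+wc)^2-2u\sigma\zeta+(j-v)\zeta^2 .
\label{qm}
\end{align}
For $\ell=0$ the square bracket in (\ref{qp}) is absent. Below, $\simeq$ means
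equality after integration against $d\tau/f$.

Consider first $\ell=0$ with even parity. In terms of $\eta=C\xi$,
\[
q_+=(\dot\eta-2sy^2\eta)^2+C^{-2}(2tw^2-v)\eta^2
\simeq\dot\eta^2+(\Delta-v)\eta^2\simeq-\eta\,\cL\eta .
\]
If $\eta$ vanishes at the $n$ zeros of $\chi$ given by (iv), then $\eta=p\chi$ with
$p$ smooth, and $q_+\simeq\chi^2\dot p^2\ge0$. So the index is at most $n$. On the
other hand, $\chi_0$ has $n$ nodal intervals. By (\ref{two}), its restriction to
each of them gives $\cH=-\int m\chi_0^2\,d\tau/f<0$. These restrictions can be
approximated by admissible functions, since $\chi_0^2/f\to0$ at both ends. The
index is therefore $n$. (The use of a broken symmetry generator in this way is
familiar from harmonic maps \cite{BC}.)

For $\ell=0$ with odd parity, the count is the same as in \cite{VBLS}, and we can
obtain it directly. If $\zeta$ vanishes at the $n$ nodes of $w$, write
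$\zeta=-w\phi$. Then $q_-\simeq w^2(\sigma-\dot\phi)^2\ge0$, so the index is at
most $n$. Conversely, take a bump function $\zeta$ equal to 1 near a node. Let
$\sigma$ be a smooth peak of width $\epsilon$ at that node, with the sign of $u$
and with $\int|\sigma|d\tau=B$. As $\epsilon\to0$,
\[
\cH\to\int(\dot\zeta^2-v\zeta^2)\frac{d\tau}f-\frac{2B|u|}f\Big|_{\rm node},
\]
which is negative for large $B$. The $n$ nodes give disjoint supports, so this
index is also $n$.

The $(-)$ sectors with $\ell\ge1$ are positive. For $\ell=1$, in our gauge,
$q_-=(w\sigma+c)^2+(\sigma+wc)^2$, which is positive definite because $|w|<1$. For
$\ell\ge2$ we have $j\ge3$. Since $|u|<1$,
\[
|2u\sigma\zeta|\le\sigma^2+\zeta^2\le2(\sigma+wc)^2+2c^2+\zeta^2,
\qquad\text{so}\qquad q_-\ge4c^2+(\sigma+wc)^2+\zeta^2 .
\]

The $(+)$ sector with $\ell=1$ contains the translations $a=\iota_EF$, where $E$
is the constant vector field ${\rm grad}(rY)$. They have $\xi=u/r$, $\alpha=v/r$,
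$\nu=-u/r$. In the gauge $\xi=0$ this becomes
\[
\alpha_0=\frac{v(1+wy)}r,\qquad \nu_0=\frac{\dot u-2u}r .
\]
The pair $(\alpha_0,\nu_0)$ solves the Euler--Lagrange equations of (\ref{qp}), and
$\alpha_0>0$ because $|wy|<1$. Any perturbation can thus be written as
$\alpha=p\alpha_0$, $\nu=p\nu_0+\hat\nu$. Testing these equations against
$(p^2\alpha_0,\,p^2\nu_0+2p\hat\nu)$ and subtracting the result from $q_+$ leaves
\[
q_+\simeq C^2\hat\nu^2+(\alpha_0\dot p-w\hat\nu)^2\ge0 .
\]

There remain the $(+)$ sectors with $\ell\ge2$. Put
\[
\Lambda=j-1\ge2,\qquad T=\Lambda+w^2,\qquad
\hat\nu=\nu-\frac{w\dot\alpha-u\alpha}T,\qquad \hat\xi=\xi+\frac{w\alpha}T .
\]
Dropping the first term of (\ref{qp}) and completing squares, we get
\be\label{sq}
jq_+\ge T\hat\nu^2+jT\hat\xi^2+2jt\psi^2
+\frac1T\Big[\Lambda\dot\alpha^2+2wu\alpha\dot\alpha-(u^2+w^2v)\alpha^2\Big].
\ee
Since $\Lambda\alpha/T=\psi-w\hat\xi$, the Cauchy--Schwarz inequality gives
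\[
j\big(2\psi^2+T\hat\xi^2\big)\ge\frac\Lambda T\,\frac{2j\Lambda}{T+2w^2}\,\alpha^2
\ge\frac{12}5\frac\Lambda T\,\alpha^2 .
\]
Insert $t$ times this inequality into (\ref{sq}), and add the term
\[
f\frac d{d\tau}\Big[\frac{\Lambda v/2-wu}{fT}\,\alpha^2\Big]\simeq0 .
\]
The result is
\be\label{l2}
j\cH\ge\int\Big\{T\hat\nu^2+jsT\hat\xi^2
+\frac\Lambda T\Big[\Big(\dot\alpha+\frac v2\alpha\Big)^2+\cV\alpha^2\Big]\Big\}
\frac{d\tau}f,
\ee
\[
\cV=\frac{12}5t+\frac v2\Big[2sP-1-2wy-\frac v2-\frac{2v}T(wy+2y^2)\Big].
\]
For fixed $w,y$, the function $\cV$ is affine in $s\in[0,1]$ and in
$1/T\in[0,\frac12]$, so it suffices to check the endpoints. At $s=0$, using
$v|w|<2/5$,
\[
\cV\ge\frac{12}5-\frac v2\Big(\frac72+3|w|\Big)>\frac{12}5-\frac74-\frac35>0 .
\]
At $s=1$, the square bracket in $\cV$ equals $\frac12+\frac12(w+2y)^2$ for $1/T=0$.
For $1/T=\frac12$ it equals $\frac12(1+w^2)+(1+w^2)wy+2w^2y^2$, a quadratic in $wy$
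with negative discriminant. Hence $\cV>0$ and these sectors are positive. Summing
over all sectors, the Morse index is $2n$.

Finally, let $a$ be a smooth square-integrable solution of the linearized static
equations. Its projection on each sector is again such a solution. For a radial
cut-off $\varphi$, the equations and (\ref{H}) give
\[
\cH(\varphi a)\le\frac1{8\pi}\int|\nabla\varphi|^2|a|^2d^3x,
\]
which tends to zero as the cut-offs at the origin and at infinity are removed. For
$\ell\ge1$, all the squares in the above lower bounds must therefore vanish. The
projection is then pure gauge, apart from a translation in the $(+)$ sector with
$\ell=1$.

For $\ell=0$, smoothness at the origin makes $\xi$ a multiple of $\xi_b$. By (iv),
$\int\xi_b^2dr=\infty$, so $\xi=0$. The equation obtained by varying $\sigma$ is
$w(\dot\zeta+w\sigma)=u\zeta$. It forces $\zeta$ to vanish at the nodes, and then
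gives $\zeta=-w\phi$, $\sigma=\dot\phi$, which is pure gauge.

The gauge parameters of the separate sectors add up to a smooth one. Indeed, the
components of $F(0)$ span $su(2)$. So near the origin the relation
$Da=F\times\varepsilon$ expresses $\varepsilon$ as a linear function of $Da$ with
smooth coefficients, and $\partial_r\varepsilon=a_r$ extends it outwards. The map
$a\mapsto\varepsilon$ so defined is continuous in $C^\infty_{\rm loc}$, where the
harmonic expansion converges. This completes the proof of Theorem 2.

\medskip
The Morse index counts actual instabilities. In the temporal gauge, the kinetic
density of a perturbation obtained from (\ref{S}) is
$(|\partial_0a|^2+\langle{*F},\partial_0a\rangle^2)/(8\pi\cR)$, which defines a norm
equivalent to that of $L^2$. By the min--max principle, the Friedrichs operator of
$\cH$ in this norm has negative spectrum consisting of exactly $2n$ eigenvalues,
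counted with multiplicity. Their eigenvectors are orthogonal to the gauge modes,
which is the linearized Gauss constraint. So {\em the $n$-th glueball has exactly
$2n$ independent exponentially growing modes, all spherically symmetric}. This
confirms the odd-parity count expected in \cite{GK} and extends it to even $n$.
It also shows that the lowest glueball has, besides its sphaleronic decay mode,
precisely one further instability, which has even parity.

The inequality $Q\ge0$ depends on the explicit ordinary-trace Lagrangian, and we
make no claim about the symmetrized-trace model of \cite{DG1}. Theorem 1 also says
nothing about static solutions outside the spherical magnetic ansatz. Theorem 2
shows that, at the linear level, none of them branches off from the glueballs
$w_n$ in a square-integrable direction.

\end{document}
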